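\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Rem}{Remark}[section]
\newtheorem{Cor}{Corollary}[section]
\numberwithin{equation}{section}

\def\bp{\noindent{\bf Proof.}\hspace{2mm}}
\def\qe{\hfill{\rm Q.E.D.}\medskip}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\Ua{{\bf U}}
\def\Ha{{\cal H}}
\def\SH{{\cal SH}}
\def\vp{\epsilon}
\def\ii{\sqrt{-1}}

\title{Periods of closed characteristics on symmetric
convex hypersurfaces in $\R^{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
{\it Let $\Sigma\subset\R^{2n}$ be a compact convex $C^2$ hypersurface which
is symmetric about the origin and $(r,R)$-pinched, the ratio $R/r$ being
arbitrary. We prove that $\Sigma$ carries $n$ geometrically distinct closed
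characteristics whose actions do not exceed $\pi R^2$ times an explicit
polynomial in $R/r$. For $n\ge4$ this polynomial cannot be replaced by a
constant: we construct smooth examples on which the $n$-th shortest closed
characteristic has action at least of order $\pi r^2(R^2/r^2)^{n-2}$.}
\end{abstract}

\section{Introduction and main results.}\label{s1}

A compact strictly convex hypersurface in $\R^{2n}$ is now known to carry at
least $n$ closed characteristics. This paper is concerned with how long they
are. Write $\Ha(2n)$ for the class of compact $C^2$ hypersurfaces of positive
Gaussian curvature which bound a convex body with the origin in its interior,
and $\SH(2n)$ for the subclass defined by $\Sigma=-\Sigma$. For
$\Sigma\in\Ha(2n)$, let $H$ be the function which is positively homogeneous
of degree two and equal to $1$ on $\Sigma$. A {\bf closed characteristic} on
$\Sigma$ is a solution $(\tau,y)$ of
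\begin{equation}\label{e11}
\dot y(t)=JH'(y(t)),\qquad y(t)\in\Sigma,\qquad y(t+\tau)=y(t),
\end{equation}
where $J=\left(\begin{smallmatrix}0&-I_n\\ I_n&0\end{smallmatrix}\right)$ and
$\tau>0$ is the minimal period of $y$. With this choice of $H$, the period
$\tau$ equals the action $\frac12\int_0^\tau(Jy,\dot y)\,dt$. Closed
characteristics with different images are {\bf geometrically distinct}, and
we always count them in this sense. For $l\in\N=\{1,2,\dots\}$ we put
$$ A_l(\Sigma)=\inf\{a>0\mid \Sigma \mbox{ has at least $l$ closed
characteristics with }\tau\le a\}. $$
As in \cite{Ek}, $\Sigma$ is called {\bf $(r,R)$-pinched} if
\begin{equation}\label{e12}
\frac{2}{R^2}\,I\le H''(x)\le\frac{2}{r^2}\,I,\qquad\forall x\ne0 .
\end{equation}
Every $\Sigma\in\Ha(2n)$ is $(r,R)$-pinched for suitable $0<r\le R$.
Euler's identity then gives $|x|^2/R^2\le H(x)\le|x|^2/r^2$, and
$A_1(\Sigma)\ge\pi r^2$ by the theorem of C. Croke and A. Weinstein
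\cite{CW}.

One closed characteristic was found by P. Rabinowitz \cite{Ra} and
A. Weinstein \cite{We2} in 1978. The multiplicity results which followed are
of two kinds. Those of the first kind control the periods, but restrict the
shape of $\Sigma$. In 1980, I. Ekeland and J. M. Lasry \cite{ELr} proved that
$A_n(\Sigma)\le\pi R^2$ if $\Sigma$ lies between the spheres of radii $r$ and
$R<\sqrt2\,r$. In 1984, M. Girardi \cite{Gir} obtained $n$ closed
characteristics on symmetric hypersurfaces with $R<\sqrt3\,r$. The local
theorems of \cite{We1} and \cite{Mo}, and the results of \cite{BLMR} and
\cite{Ke}, are also of this kind. Those of the second kind allow any shape,
but give no bound for the periods. In 2002, Y. Long and C. Zhu \cite{LZ}
found $[\frac n2]+1$ closed characteristics on every $\Sigma\in\Ha(2n)$, and
C. Liu, Y. Long and C. Zhu \cite{LLZ} found $n$ of them on every
$\Sigma\in\SH(2n)$. In 2024, E. \c Cineli, V. Ginzburg and B. G\"urel
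\cite{CGG} obtained the number $n$ on all smooth dynamically convex
hypersurfaces. These proofs start from the assumption that the total number
of closed characteristics is finite. They then use a recurrence time which
depends on the Floquet multipliers, and which is not uniform when multipliers
approach roots of unity.

The ellipsoid $\sum_k|z_k|^2/r_k^2=1$ in $\C^n$, with
$r=r_1<\dots<r_n=R$ and all ratios $r_j^2/r_k^2$ irrational for $j\ne k$,
has $A_n=\pi R^2$. This leads to two questions. Is $A_n(\Sigma)$ bounded in
terms of $n$, $r$ and $R$, however large $R/r$ may be? Is it bounded by a
fixed multiple of $\pi R^2$, as the ellipsoids and the theorem of Ekeland and
Lasry suggest? In the class $\SH(2n)$ we answer the first question
positively and the second negatively.

\begin{Th}\label{t1}
Let $\Sigma\in\SH(2n)$ be $(r,R)$-pinched, and let $Q$ be the least integer
with $Q\ge\max\{16n,\,4R^2/r^2\}$. Then
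\begin{equation}\label{e13}
A_l(\Sigma)\le\pi R^2\,Q^{\,n(l-1)},\qquad 1\le l\le n .
\end{equation}
\end{Th}

No non-degeneracy or finiteness is assumed. The case $l=n$ contains the
theorem of \cite{LLZ}.

\begin{Th}\label{t2}
Let $3\le l\le n$, $\kappa\ge n\cdot n!+2$ and $0<\eta<1$. There is an
$(r,R)$-pinched $\Sigma\in\SH(2n)$ of class $C^\infty$, with
$R^2/r^2=\kappa$, which has exactly $l-1$ closed characteristics of period at
most
$$ \pi r^2(\kappa-n\cdot n!)^{\,l-2}. $$
All of these have period less than $(1+\eta)\pi r^2$.
\end{Th}

Taking $l=4$ and $l=n$, we obtain the following.

\begin{Cor}\label{c1}
Let $n\ge4$.

{\rm(i)} For every $C\ge1$ there is a smooth $(r,R)$-pinched
$\Sigma\in\SH(2n)$ with only three closed characteristics of period at most
$C\pi R^2$.

{\rm(ii)} The supremum $T_n(\kappa)$ of $A_n(\Sigma)/(\pi r^2)$ over all
$(r,R)$-pinched $\Sigma\in\SH(2n)$ with $R^2/r^2=\kappa$ is finite. For
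$\kappa\ge n\cdot n!+2$ it satisfies
$$ (\kappa-n\cdot n!)^{\,n-2}\le T_n(\kappa)\le\kappa\,(4\kappa+1)^{n(n-1)}. $$
\end{Cor}

Thus the $n$-th period obeys a polynomial law, whose degree must grow with
the dimension. These results fall short of the main open problem of the
subject, the existence of $n$ closed characteristics on every star-shaped
hypersurface, which is not settled here. We have not been able to remove the
symmetry from Theorem \ref{t1}, or to find the exact degree in
Corollary \ref{c1}.

Here is an outline of the proofs, with the sources of the ideas.

$1^\circ$ The index of the $m$-th iterate of a symplectic path differs from
$m$ times the mean index by a sum of at most $2n$ sawtooth terms. From this
we derive an index jump for double iterates (Lemma \ref{l22}). It is a
uniform version of the common index jump of \cite{LZ} combined with Lemma 4.1
of \cite{LLZ}. The accuracy it requires depends on $n$ and $R/r$ only, and
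not on the distance from the multipliers to roots of unity.

$2^\circ$ The price of this uniformity is that three consecutive iterates of
an asymmetric closed characteristic may enter the jump interval, where
\cite{LLZ} has two. This is too many for the $S^1$-index used there. We use
instead the $\Z_2$-cohomology of a projectivized generating function, an idea
due to A. Givental \cite{Giv}. The interval then contains $2n$ minimax
classes. An iterate of a symmetric orbit carries at most two of them, and an
iterate of an asymmetric pair carries at most one (Proposition \ref{p31}).

$3^\circ$ An orbit of mean index at least $4n$ meets the interval at most
once, wherever the interval lies. So only the other orbits enter the
simultaneous approximation, and Dirichlet's theorem gives (\ref{e13}).

$4^\circ$ For Theorem \ref{t2} we perturb an ellipsoid with periods
$1,1,a_3,\dots,a_n$, where the $a_k$ are coprime, by a function which is
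invariant under its flow. Closed characteristics of bounded period then
correspond to critical orbits of this function, as in \cite{We1} and
\cite{Mo}. We move the critical orbits of long period inside their level sets
until they collapse onto orbits of period one. This is an equivariant form of
the fusion of critical points of F. Takens \cite{Ta}.

Step $1^\circ$ occupies \S2 and step $2^\circ$ occupies \S3. Both theorems
are proved in \S4.

\section{The Maslov-type index and a uniform index jump.}\label{s2}

\subsection{Index theory for positive paths.}

In this section $B(t)$ is a continuous $\sigma$-periodic family of real
symmetric $2n\times2n$ matrices with $B(t)\ge\lambda I$, where $\lambda>0$.
Let $\gamma$ solve $\dot\gamma=JB(t)\gamma$, $\gamma(0)=I$, and let
$M=\gamma(\sigma)$. For $\omega$ in the unit circle $\Ua$, let
$(i_\omega,\nu_\omega)$ be the $\omega$-index of $\gamma|_{[0,\sigma]}$, so
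that $\nu_\omega=\dim_\C\ker(M-\omega I)$. We write
$(i(\gamma,m),\nu(\gamma,m))$ for the Maslov-type index of
$\gamma|_{[0,m\sigma]}$, and $\hat i(\gamma)=\lim_m i(\gamma,m)/m$ for the
mean index. The distance from $t\in\R$ to $\Z$ is denoted by $\|t\|$.
We use three known facts.

\medskip
(I1) (\cite{Lo}, \S9.2.) The numbers $i_\omega$ and $\nu_\omega$ are
unchanged when $\omega$ is replaced by $\bar\omega$, and
$$ i(\gamma,m)=\sum_{\omega^m=1}i_\omega,\qquad
\nu(\gamma,m)=\sum_{\omega^m=1}\nu_\omega,\qquad
\hat i(\gamma)=\int_0^1 i_{\exp(2\pi\ii\theta)}\,d\theta . $$

(I2) (\cite{Lo}, \S9.1.) The function $i_\omega$ is locally constant off the
spectrum of $M$. At an eigenvalue $\omega\in\Ua$ of algebraic multiplicity
$\mu_\omega$, the splitting numbers
$S^\pm=\lim_{\vp\to0^+}i_{\omega\exp(\pm\ii\vp)}-i_\omega$ satisfy
$$ 0\le S^\pm\le\nu_\omega,\qquad S^++S^-\le\mu_\omega,\qquad
(\nu_\omega-S^+)+(\nu_\omega-S^-)\le\mu_\omega . $$

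(I3) (\cite{Ek}, \S I.4 and \S I.5, and \cite{Lo}, \S15.1.) We have
$$ i(\gamma,m)=n+\sum_{0<t<m\sigma}\dim\ker(\gamma(t)-I). $$
For $\omega\ne1$, we have
$i_\omega=\sum_{0<t<\sigma}\dim_\C\ker(\gamma(t)-\omega I)$. This is the Morse
index of the dual Hermitian form, and hence does not decrease when $B$
increases.

\medskip
By the first part of (I3), both $i(\gamma,m)$ and $i(\gamma,m)+\nu(\gamma,m)$
are non-decreasing in $m$. For the constant family $\lambda I$ and
$\theta\notin\Z$, the second part gives
$i_{\exp(2\pi\ii\theta)}=n\cdot{}^\#\{k\in\Z\mid|k+\theta|<\lambda\sigma/2\pi\}$.
Comparing $B$ with $\lambda I$, we obtain
\begin{equation}\label{e21}
\hat i(\gamma)\ge\frac{n\lambda\sigma}{\pi},\qquad\mbox{and}\qquad
i_{\exp(2\pi\ii\theta)}\ge n\quad\mbox{for }\,
0<\theta<\min\Big\{1,\frac{\lambda\sigma}{2\pi}\Big\}.
\end{equation}

\subsection{A uniform index jump.}

By a {\bf sawtooth} we mean a $1$-periodic function $\psi$ such that
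$\psi(t)=\frac12-t$ for $0<t<1$ and $\psi(0)\in\{\frac12,-\frac12\}$.
Each of the two sawteeth satisfies
\begin{equation}\label{e22}
\sum_{j=0}^{m-1}\psi\Big(t+\frac jm\Big)=\psi(mt),\qquad
\forall t\in\R,\ m\in\N .
\end{equation}
Let $g(\theta)$ stand for either $i_\omega$ or $i_\omega+\nu_\omega$ at
$\omega=e^{2\pi\ii\theta}$, and put $G(m)=\sum_{j=0}^{m-1}g(j/m)$. By (I1),
the function $g$ is even, and $G(m)$ is $i(\gamma,m)$ or
$i(\gamma,m)+\nu(\gamma,m)$ respectively.

\begin{Lemma}\label{l21}
There are an integer $p\le2n$, signs $\vp_\alpha$, sawteeth $\psi_\alpha$,
and numbers $\theta_\alpha\in\R/\Z$ such that $e^{2\pi\ii\theta_\alpha}$ is
an eigenvalue of $M$ and
\begin{equation}\label{e23}
g(\theta)=\hat i(\gamma)+\sum_{\alpha=1}^p\vp_\alpha\psi_\alpha(\theta-\theta_\alpha),
\qquad
G(m)=m\,\hat i(\gamma)+\sum_{\alpha=1}^p\vp_\alpha\psi_\alpha(-m\theta_\alpha).
\end{equation}
The family $(\theta_\alpha)$, counted with multiplicity, is invariant under
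$\theta\mapsto-\theta$. In particular,
\begin{equation}\label{e24}
m\,\hat i(\gamma)-n\le i(\gamma,m)\le i(\gamma,m)+\nu(\gamma,m)
\le m\,\hat i(\gamma)+n .
\end{equation}
\end{Lemma}

\bp
At each point $\theta$, take $|g(\theta)-g(\theta-0)|$ terms with
$\psi_\alpha(0)=\frac12$ and $|g(\theta+0)-g(\theta)|$ terms with
$\psi_\alpha(0)=-\frac12$. Give each term the sign of the corresponding jump.
By (I2), the number of terms at $\theta$ is at most the algebraic
multiplicity of $e^{2\pi\ii\theta}$, so $p\le2n$. This number is the same at
$\theta$ and at $-\theta$, because $g$ is even. Since $g$ is periodic, we have
$\sum\vp_\alpha=0$. Hence $\sum\vp_\alpha\psi_\alpha(\theta-\theta_\alpha)$ is
a step function of mean zero with the same one-sided jumps as $g$. This gives
the first formula. The second follows from (\ref{e22}), and (\ref{e24})
follows from $|\psi_\alpha|\le\frac12$.
\qe

\begin{Lemma}\label{l22}
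Suppose $Q\ge16n$ and $\lambda\sigma/2\pi\ge2/Q$. Let $N$ be an integer and
$k\ge2$ an even integer. Assume that
\begin{equation}\label{e25}
|k\,\hat i(\gamma)-2N|<\frac{8n}{Q},\qquad\mbox{and}\qquad
\|k\theta\|\le\frac3Q\ \mbox{ whenever $e^{2\pi\ii\theta}$ is an eigenvalue of $M$.}
\end{equation}
Then
\begin{eqnarray}
i(\gamma,m)&\ge&2N+n\qquad\mbox{for }\,m\ge k+2,\label{e26}\\
i(\gamma,m)+\nu(\gamma,m)&\le&2N-n\qquad\mbox{for }\,1\le m\le k-2.\label{e27}
\end{eqnarray}
\end{Lemma}

\bp
By monotonicity in $m$, it is enough to treat $m=k\pm2$. We take $g=i_\omega$
for (\ref{e26}) and $g=i_\omega+\nu_\omega$ for (\ref{e27}).

Choose $\delta\in(\frac3{2Q},\frac2Q)$ such that neither of
$\pm e^{2\pi\ii\delta}$ is an eigenvalue of $M$. Call $\alpha$ {\it near} if
$\|2\theta_\alpha\|<2\delta$, and {\it far} if $\|2\theta_\alpha\|>2\delta$.
Let $p_0$ and $p_1$ be the numbers of near and far indices, so that
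$p_0+p_1=p\le2n$. By (\ref{e21}) we have $g(\delta)\ge n$. Exactly $p_1/2$ of
the $\theta_\alpha$ lie in $(\delta,\frac12-\delta)$, so
$g(\frac12-\delta)\ge g(\delta)-p_1/2$. Therefore
\begin{equation}\label{e28}
\Gamma:=g(\delta)+g(\tfrac12-\delta)\ge2n-\frac{p_1}2 .
\end{equation}
As $g$ is even and $1$-periodic, we have
$\Gamma=g(\pm\delta)+g(\pm\delta+\frac12)$ for both choices of sign. Averaging
these two expressions and using (\ref{e22}) and (\ref{e23}), we get
$$ \Gamma=2\hat i(\gamma)+\sum_\alpha\vp_\alpha\xi_\alpha,\qquad
\xi_\alpha=\frac12\big(\psi_\alpha(2\delta-2\theta_\alpha)
+\psi_\alpha(-2\delta-2\theta_\alpha)\big). $$

If $\alpha$ is far, then $\psi_\alpha$ is affine on the intervals of radius
$2\delta$ about $\pm2\theta_\alpha$. Hence
$\xi_\alpha=\psi_\alpha(-2\theta_\alpha)=-\psi_\alpha(2\theta_\alpha)$. Since
$\|k\theta_\alpha\|\le3/Q<2\delta$, it follows that
$$ |\psi_\alpha(-(k\pm2)\theta_\alpha)\mp\xi_\alpha|\le\frac3Q . $$
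If $\alpha$ is near, write $-2\theta_\alpha\equiv t\pmod 1$ with
$|t|<2\delta$. Then
$\xi_\alpha=\frac12\big((\frac12-t-2\delta)+(-\frac12-t+2\delta)\big)=-t$, and so
$$ |\psi_\alpha(-(k\pm2)\theta_\alpha)\mp\xi_\alpha|\le\frac12+\frac4Q . $$
We sum these estimates in (\ref{e23}) and use (\ref{e25}):
$$ |G(k\pm2)-(2N\pm\Gamma)|<\frac{8n}Q+\frac{p_0}2+\frac{4p}Q
\le\frac{p_0}2+1 . $$
By (\ref{e28}), we have $\Gamma-p_0/2\ge2n-p/2\ge n$. Thus
$G(k+2)>2N+n-1$, and $G(k-2)<2N-n+1$ when $k\ge4$. Both sides of these
inequalities are integers, so the lemma follows.
\qe

\section{Variational properties of symmetric hypersurfaces.}\label{s3}

Fix an $(r,R)$-pinched $\Sigma\in\SH(2n)$. For a closed characteristic
$(\tau,y)$, let $(i(y,m),\nu(y,m))$ and $\hat i(y)$ be the indices defined in
\S2 for $B(t)=H''(y(t))$ and $\sigma=\tau$. Since $H$ is even, $(\tau,-y)$ is
a closed characteristic with the same $B$. By Lemma 4.2 of \cite{LLZ}, either
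$y(t+\frac\tau2)=-y(t)$ for all $t$, or the images of $y$ and $-y$ are
disjoint. We call $y$ {\bf symmetric} in the first case and {\bf asymmetric}
in the second. We write $[y]$ for the class of $y$ modulo time shifts and
sign.

\begin{Prop}\label{p31}
Let $b\in\N$, $N=nb$ and $T>b\pi R^2$. Suppose that only finitely many closed
characteristics on $\Sigma$ have period less than $T$. Then to each of the
$2n$ integers $j\in[2N-n,\,2N+n-1]$ one can assign a pair $\Pi(j)=([y],m)$,
where $(\tau,y)$ is a closed characteristic and $m\in\N$, in such a way that
$m\tau<T$ and
\begin{equation}\label{e31}
i(y,m)\le j\le i(y,m)+\nu(y,m)-1 .
\end{equation}
A pair $([y],m)$ is assigned to at most two integers if $y$ is symmetric, and
to at most one if $y$ is asymmetric.
\end{Prop}

\bp
{\it Step 1. Reduction to finite dimensions.} We use the saddle point
reduction of \cite{AZ} and \cite{CZ}. On $L^2=L^2(\R/\Z,\R^{2n})$, the operator
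$D=-J\frac{d}{ds}$ with domain $W=W^{1,2}(\R/\Z,\R^{2n})$ is self-adjoint. For
each $k\in\Z$ it has the $2n$-dimensional eigenspace
$E_k=\{e^{2\pi kJs}\xi\mid\xi\in\R^{2n}\}$, with eigenvalue $2\pi k$. Fix an
integer $m_0\ge b$ which is large compared with $T/r^2$. Put
$E=\bigoplus_{|k|\le m_0}E_k$ and $d=n(2m_0+1)$, so that $\dim E=2d$. Let $P$
be the orthogonal projection onto $E$.

By (\ref{e12}), the map $H'$ has Lipschitz constant $2/r^2$. For $t\in[0,T]$
and $v\in E$, the contraction principle gives a unique $w\in W\cap E^\perp$
with
$$ Dw=t(I-P)H'(v+w). $$
The loop $x=v+w\in W$ is locally Lipschitz in $(t,v)$, and it is odd and
positively homogeneous of degree one in $v$. The function
$$ \phi(t,v)=\frac12\langle Dx,x\rangle-t\int_0^1H(x)\,ds $$
is of class $C^1$, and it is even and homogeneous of degree two in $v$. Its
derivatives are
\begin{equation}\label{e32}
\nabla_v\phi=Dv-tPH'(x),\qquad \partial_t\phi=-\int_0^1H(x)\,ds .
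\end{equation}
Thus $\partial_t\phi<0$ for $v\ne0$, and $\nabla_v\phi=0$ exactly when
$\dot x=tJH'(x)$. The same construction applies to
$(1-u)H+u|x|^2/R^2$ for $0\le u\le1$. The $u$-derivative of the reduced
function is $t\int(H(x)-|x|^2/R^2)\ge0$, and $w=0$ when $u=1$. Hence
\begin{equation}\label{e33}
\phi(t,v)\le\frac12\langle Dv,v\rangle-\frac{t}{R^2}\langle v,v\rangle .
\end{equation}

Suppose that $t>0$, $v\ne0$ and $\nabla_v\phi(t,v)=0$. Then $t=m\tau$ and
$x(s)=\rho\,y(ts+s_0)$, for some closed characteristic $(\tau,y)$ and some
$m\in\N$, $\rho>0$, $s_0\in\R$. Near this nowhere vanishing loop, the map
$x\mapsto H'(x)$ is $C^1$ from $W$ to $L^2$. By the implicit function theorem
and (\ref{e32}), the function $\phi$ is $C^2$ near $(t,v)$. Its Hessian in $v$
is the reduced quadratic form of the linear system with coefficients
$tH''(x(s))$. By Theorem 6.1.1 of \cite{Lo}, this form has Morse index
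$d+i(y,m)$ and nullity $\nu(y,m)$.

\medskip
{\it Step 2. A function on projective space.} Let $X\cong\R P^{2d-1}$ be the
unit sphere of $E$ modulo sign. Define a continuous function $c:X\to[0,T]$ by
$$ c(v)=\sup\big(\{0\}\cup\{t\in[0,T]\mid\phi(t,v)>0\}\big). $$
For $0\le t<T$ we have $\{c\le t\}=\{\phi(t,\cdot)\le0\}$. On the open set
$\{0<c<T\}$, the function $c$ is determined by the equation $\phi(c(v),v)=0$,
so it is $C^1$ there. By homogeneity, $v$ is a critical point of $c$ in this
set if and only if $\nabla_v\phi(t,v)=0$ for some $t\in(0,T)$, and then
$t=c(v)$. So the critical set consists of finitely many circles
${\cal C}([y],m)$, one for each pair with $m\tau<T$. Each of them is an orbit
of the time shift.

Near these circles $c$ is $C^2$. At a critical point $v$, the Hessian of $c$
is a positive multiple of the restriction to $v^\perp$ of the Hessian of
$\phi(t,\cdot)$. The vector $v$ lies in the kernel of the latter. Hence
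$c$ has Morse index $d+i(y,m)$ and nullity $\nu(y,m)-1$ along
${\cal C}([y],m)$.

Let $\zeta$ be the generator of $H^1(X;\Z_2)$. On a tubular neighborhood of any
critical circle we have $\zeta^2=0$. If $y$ is asymmetric, then the preimage
of ${\cal C}([y],m)$ in the sphere has two components, given by $y$ and $-y$.
In that case $\zeta=0$ on the neighborhood.

\medskip
{\it Step 3. Minimax values.} Let $2N-n\le j\le2N+n-1$, and note that
$j\ge n$. For small $t>0$, the function $\phi(t,\cdot)$ is positive on the unit
sphere of $E_1\oplus\dots\oplus E_{m_0}$. The complement of the corresponding
projective subspace of $X$ retracts by deformation onto $\R P^{d+n-1}$. So
$\zeta^{d+j}=0$ on $\{c\le t\}$ for such $t$. On the other hand, by (\ref{e33})
the set $\{c\le b\pi R^2\}$ contains the projective space of
$E_{-m_0}\oplus\dots\oplus E_b$. Its dimension is $d+n+2nb-1\ge d+j$, so
$\zeta^{d+j}\ne0$ on this set.

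For each critical circle, add to $c$ a small multiple of a cut-off function
which is equal to $1$ near that circle and is supported in a small
neighborhood of it. This changes neither the critical set nor the Hessians,
and we may arrange that different circles lie on different levels. For the
modified function, still called $c$, put
$$ t_j=\inf\{t\mid\zeta^{d+j}\ne0\mbox{ on }\{c\le t\}\}. $$
By the previous paragraph, $0<t_j<T$. By Lusternik--Schnirelmann theory, $t_j$
is a critical value. We let $\Pi(j)$ be the label of the circle on that
level. By the same theory, if $t_j=t_{j+s}$, then $\zeta^s\ne0$ on every
neighborhood of this circle. With Step 2, this proves the last sentence of the
proposition.

Finally, the definition of $t_j$ gives
$H^{d+j}(\{c\le t_j+\vp\},\{c\le t_j-\vp\};\Z_2)\ne0$ for small $\vp>0$. As in
\cite{MP}, perturb $c$ near the circle, by a $C^2$-small amount, so that its
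critical points there become non-degenerate. Their Morse indices lie between
$d+i(y,m)$ and $d+i(y,m)+\nu(y,m)-1$. By the Morse inequalities, one of these
indices equals $d+j$. This is (\ref{e31}).
\qe

\section{Proof of the main results.}\label{s4}

\subsection{The upper bound.}

\noindent{\bf Proof of Theorem \ref{t1}.}\hspace{2mm}
Suppose that (\ref{e13}) fails, and choose $T$ with
$\pi R^2Q^{n(l-1)}<T<A_l(\Sigma)$. Let the closed characteristics of period
less than $T$ consist of $q_1$ symmetric ones and $q_2$ asymmetric pairs. Then
\begin{equation}\label{e41}
q_1+2q_2\le l-1\le n-1 .
\end{equation}
From now on, $(\tau,y)$ runs over these closed characteristics, one from each
class $[y]$.

Put $e_y=2$ if $y$ is symmetric, and $e_y=1$ otherwise. The family
$B(t)=H''(y(t))$ has period $\sigma_y=\tau/e_y$. Let $\gamma_y$ be its
fundamental solution, regarded as in \S2 with $\sigma=\sigma_y$. Put
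$M_y=\gamma_y(\sigma_y)$ and $\mu_y=\hat i(\gamma_y)$. Then
$$ i(y,m)=i(\gamma_y,e_ym),\qquad\nu(y,m)=\nu(\gamma_y,e_ym),\qquad
\hat i(y)=e_y\mu_y, $$
and $\mu_y>0$ by (\ref{e21}). We may take $\lambda=2/R^2$. Since
$\tau\ge\pi r^2$, we have
\begin{equation}\label{e42}
\frac{\lambda\sigma_y}{2\pi}=\frac{\sigma_y}{\pi R^2}\ge\frac{r^2}{2R^2}\ge\frac2Q .
\end{equation}
The vector $\dot y(0)$ is an eigenvector of $M_y$ with eigenvalue $1$ or $-1$,
and these eigenvalues have even algebraic multiplicity. So the set $\Theta_y$
of those $\theta\in(0,\frac12)$ for which $e^{2\pi\ii\theta}$ is an eigenvalue
of $M_y$ has at most $n-1$ elements.

Call $y$ {\it short} if $\hat i(y)<4n$, and {\it long} otherwise. Consider the
numbers $n/\mu_y$ and $n\theta/\mu_y$, where $y$ is short and
$\theta\in\Theta_y$. By (\ref{e41}) there are at most $n(l-1)$ of them.
Dirichlet's theorem gives an integer $b$ with $1\le b\le Q^{n(l-1)}$ such that
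$N=nb$ satisfies
$$ \Big\|\frac N{\mu_y}\Big\|<\frac1Q,\qquad
\Big\|\frac{N\theta}{\mu_y}\Big\|<\frac1Q
\qquad\mbox{for all short $y$ and all }\theta\in\Theta_y . $$
For short $y$, let $h_y$ be the integer nearest to $N/\mu_y$, and put
$k_y=2h_y$. As $N/\mu_y>\frac14>\frac1Q$, we have $k_y\ge2$. Moreover
$$ |k_y\mu_y-2N|<\frac{2\mu_y}Q<\frac{8n}Q,\qquad
\|k_y\theta\|\le2\Big\|\frac{N\theta}{\mu_y}\Big\|
+2\theta\Big|h_y-\frac N{\mu_y}\Big|<\frac3Q $$
for $\theta\in\Theta_y$. The angles of the other eigenvalues of $M_y$ on $\Ua$
are the negatives of these, and possibly $0$ and $\frac12$. Since $k_y$ is
even, (\ref{e25}) holds for all of them. By (\ref{e42}), Lemma \ref{l22}
applies to $\gamma_y$.

We have $b\pi R^2<T$, so Proposition \ref{p31} provides the map $\Pi$. Suppose
that $\Pi(j)=([y],m)$, where $2N-n\le j\le2N+n-1$.

If $y$ is short, then (\ref{e26}), (\ref{e27}) and (\ref{e31}) give
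$$ e_ym\in\{k_y-1,\;k_y,\;k_y+1\}. $$
This leaves one value of $m$ if $y$ is symmetric, and at most three values if
$y$ is asymmetric.

If $y$ is long, then (\ref{e24}) and (\ref{e31}) give
$$ 2N-2n+1\le m\,\hat i(y)\le2N+2n-1 . $$
As $\hat i(y)\ge4n$, this leaves at most one value of $m$.

By the last sentence of Proposition \ref{p31}, a symmetric class therefore
receives at most two of the $2n$ integers $j$, and an asymmetric class
receives at most three. Hence
$$ 2n\le2q_1+3q_2\le2(q_1+2q_2), $$
which contradicts (\ref{e41}).
\qe

\subsection{The examples.}

Let $n\ge3$, and identify $\R^{2n}$ with $\C^n$ so that $J$ becomes
multiplication by $\ii$. Fix pairwise coprime odd integers
$1=a_1=a_2<a_3<\dots<a_n$, with product $\Delta$. Put
$$ I_k=\frac{\pi|z_k|^2}{a_k},\qquad H_0=I_1+\dots+I_n,\qquad S=H_0^{-1}(1). $$
The flow $\varphi^t$ of $H_0$ multiplies $z_k$ by $e^{2\pi\ii t/a_k}$. It is an
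action of the circle $\R/\Delta\Z$, and $\varphi^{\Delta/2}=-I$. In this
subsection, the words {\it invariant} and {\it equivariant} refer to this
action. The minimal period of a point $z\in S$ is $\prod_{z_k\ne0}a_k$. In
particular it equals $1$ on the sphere $S_0=\{z\in S\mid z_3=\dots=z_n=0\}$.
For non-empty $\Lambda\subset\{3,\dots,n\}$, with $|\Lambda|$ elements, define
the torus
$$ {\cal T}_\Lambda=\{z\in S\mid I_k=1/|\Lambda|\mbox{ for all }k\in\Lambda\}. $$

\begin{Lemma}\label{l41}
Let $0\le j\le n-2$. There is an invariant function $K\in C^\infty(S)$ whose
critical set consists exactly of $j+2$ orbits in $S_0$ and the tori
${\cal T}_\Lambda$ with $|\Lambda|>j$.
\end{Lemma}

\bp
{\it Step 1. A first function.} Consider on $S$ the function
$$ K_0=I_1-I_2+\frac14\sum_{k\ge3}I_k^2 . $$
A point $z$ is critical if and only if the numbers $\partial K_0/\partial I_k$,
taken over those $k$ with $z_k\ne0$, are all equal. These numbers are $1$ for
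$k=1$, $-1$ for $k=2$, and $I_k/2\in(0,\frac12]$ for $k\ge3$. So the critical
set consists of the two circles $\{I_1=1\}$ and $\{I_2=1\}$, on the levels $1$
and $-1$, and all the tori ${\cal T}_\Lambda$. The torus ${\cal T}_\Lambda$ lies
on the level $1/(4|\Lambda|)$.

For $1\le s\le j$, let $O_s$ be the orbit in $S_0$ given by $I_1-I_2=1/(4s)$
and $\arg z_1=\arg z_2$. Put $\Omega=S\setminus(O_1\cup\dots\cup O_j)$. For
$|\Lambda|=s\le j$ and $k_0=\min\Lambda$, we map
$(-1,1)\times(\R/2\pi\Z)^\Lambda$ to $S$ by sending $(\rho,\theta)$ to the
point with coordinates
\begin{eqnarray*}
z_k&=&\Big(\frac{a_k(1-\rho^2)}{\pi s}\Big)^{1/2}e^{\ii\theta_k}
\qquad\mbox{for }k\in\Lambda,\\
z_1,\;z_2&=&\rho\,\Big(\frac1{2\pi}\Big(1\pm\frac{2-\rho^2}{4s}\Big)\Big)^{1/2}
e^{\ii a_{k_0}\theta_{k_0}} .
\end{eqnarray*}
Here the sign is $+$ for $z_1$ and $-$ for $z_2$, and all other coordinates
are zero. This map is an equivariant embedding, when the circle acts by
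$\theta_k\mapsto\theta_k+2\pi t/a_k$. It sends $\{\rho=0\}$ onto
${\cal T}_\Lambda$, and both ends $\rho\to\pm1$ converge to $O_s$. So its image
$Y_\Lambda$ is a closed submanifold of $\Omega$. The $Y_\Lambda$ are pairwise
disjoint, and on $Y_\Lambda$ we have
$$ K_0=\frac{\rho^2(2-\rho^2)}{4s}+\frac{(1-\rho^2)^2}{4s}=\frac1{4s}. $$
Let $Y^+_\Lambda$ be the part of $Y_\Lambda$ where $\rho\ge0$, and let $Y^+$ be
the union of the $Y_\Lambda^+$ over all $\Lambda$ with $|\Lambda|\le j$.

\medskip
{\it Step 2. Collapsing $Y^+$.} Choose pairwise disjoint invariant tubular
neighborhoods $U_\Lambda$ of the $Y_\Lambda$ which are closed in $\Omega$
(\cite{Br}, \S VI.2). Take them so thin that $|K_0-1/(4|\Lambda|)|<\eta_0$ on
$U_\Lambda$, where $3\eta_0$ is the least distance between two critical values
of $K_0$. Identify $(-1,1)$ with $\R$ by an increasing diffeomorphism which
fixes $0$. The normal bundle of $Y_\Lambda\cong\R\times{\cal T}_\Lambda$ is
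equivariantly the pull-back of a Euclidean vector bundle ${\cal N}$ over
${\cal T}_\Lambda$. So an open neighborhood of $U_\Lambda$ is identified with
$\R\times{\cal N}$, in such a way that
$$ U_\Lambda=\{(u,\xi)\mid|\xi|\le1\},\qquad
Y_\Lambda^+=\{(u,\xi)\mid u\ge0,\ |\xi|=0\}. $$
Let $\chi\ge0$ be smooth, with $\chi(0)=1$ and $\chi=0$ on $[\frac12,\infty)$.
Let $\beta$ be smooth and non-increasing, positive on $(-\infty,0)$ and zero on
$[0,\infty)$. Off $Y_\Lambda^+$, define
$$ \Phi(u,\xi)=\Big(u+\frac{\chi(|\xi|^2)}{|\xi|^2+\beta(u)},\ \xi\Big). $$
The $u$-derivative of the first component is at least $1$. For $|\xi|\ne0$ this
component maps $\R$ onto $\R$, and for $|\xi|=0$ it maps $(-\infty,0)$ onto
$\R$. Extending $\Phi$ by the identity outside the $U_\Lambda$, we obtain an
equivariant diffeomorphism $\Phi:\Omega\setminus Y^+\to\Omega$. It maps
$U_\Lambda\setminus Y^+$ onto $U_\Lambda$.

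Define $f=K_0\circ\Phi^{-1}$ on $\Omega$, and $f=1/(4s)$ on $O_s$. Then $f$ is
invariant, and it is smooth on $\Omega$. Its critical set in $\Omega$ consists
of $\{I_1=1\}$, $\{I_2=1\}$ and the tori ${\cal T}_\Lambda$ with $|\Lambda|>j$.

We claim that $f$ is continuous on $S$. Let a sequence of points of $\Omega$
converge to a point of $O_s$. Outside the $U_\Lambda$ we have $f=K_0$, so we
may assume that the sequence lies in one $U_\Lambda$. Then $|\Lambda|=s$, by
the choice of $\eta_0$. The images of the sequence under $\Phi^{-1}$ lie in
$U_\Lambda$, and they have no limit point in $\Omega\setminus Y^+$. Hence their
limit points lie in $Y^+_\Lambda\cup O_s$, where $K_0=1/(4s)$. This proves the
claim.

\medskip
{\it Step 3. Smoothing.} We use a sum of Lyapunov functions, in the manner of
C. Conley \cite{Co}. Let ${\cal Z}$ be the union of $O_1,\dots,O_j$ and the
critical set of $f$ in $\Omega$. It is compact and invariant, and $f({\cal Z})$
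is finite. Let $V$ be the gradient of $f$ on $S\setminus{\cal Z}$ for some
Riemannian metric, so that $Vf>0$.

Given $z\in S\setminus{\cal Z}$, choose a smooth invariant function $g$ with
compact support in $S\setminus{\cal Z}$ such that $V(f+g)>0$ on
$S\setminus{\cal Z}$ and $(f+g)(z)\notin f({\cal Z})$. A suitable small multiple
of an invariant bump function will do. Then choose a smooth non-decreasing
$h:\R\to\R$ which is locally constant near $f({\cal Z})$ and has positive
derivative at $(f+g)(z)$. Since $f$ is continuous, the invariant function
$K_z=h\circ(f+g)$ is locally constant near ${\cal Z}$. So it is smooth on all of
$S$. It satisfies $VK_z\ge0$ on $S\setminus{\cal Z}$, with strict inequality
near $z$.

Countably many of the open sets $\{VK_z>0\}$ cover $S\setminus{\cal Z}$. Let $K$
be the sum of the corresponding functions $K_z$, with positive coefficients so
small that the series converges in $C^\infty(S)$. Then $dK=0$ on ${\cal Z}$ and
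$VK>0$ off ${\cal Z}$.
\qe

Let $K$ be given by Lemma \ref{l41}, and let $F$ be its extension to $\C^n$
which is positively homogeneous of degree two. The function $F$ is even,
because $\varphi^{\Delta/2}=-I$. Put $H_\vp=H_0+\vp F$ and
$\Sigma_\vp=H_\vp^{-1}(1)$. As $\vp\to0$, the Hessian $H_\vp''$ tends to
$H_0''$ uniformly on $\C^n\setminus\{0\}$. So $\Sigma_\vp$ is a smooth element
of $\SH(2n)$ for small $\vp$.

\begin{Lemma}\label{l42}
Every critical orbit of $K$, of minimal period $\tau_0$, projects radially to
a closed characteristic on $\Sigma_\vp$ of minimal period $\tau_0/(1+\vp K)$.
Given $T>0$, for all sufficiently small $\vp>0$ every closed characteristic on
$\Sigma_\vp$ of period at most $T$ arises in this way.
\end{Lemma}

\bp
At a critical point of $K$, the gradient $F'$ is a multiple of $H_0'$, and
Euler's identity shows that $F'=KH_0'$. The first assertion follows.

For the second, let $\vartheta^t$ be the Hamiltonian flow of $F$. It commutes
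with $\varphi^t$ and with dilations, and the flow of $H_\vp$ is
$\varphi^t\vartheta^{\vp t}$. Suppose that $z\in S$, $0<t\le T$ and
$\varphi^t\vartheta^{\vp t}z=z$. In what follows, the constants in $O(\vp)$
depend only on $H_0$, $F$ and $T$. We have $|\varphi^tz-z|=O(\vp)$, and
$I_k(z)\ge1/n$ for some $k$. Hence $t=t_0+s$, with $t_0\in a_k\Z\subset\Z$ and
$s=O(\vp)$. Since $\varphi^{\Delta t_0}$ is the identity,
$$ \varphi^{\Delta s}\vartheta^{\Delta\vp t}z=(\varphi^t\vartheta^{\vp t})^\Delta z=z . $$
Thus $z$ lies on a $\Delta$-periodic orbit of the vector field
$J(sH_0'+\vp tF')$, whose Lipschitz constant is $O(\vp)$. A vector field with a
non-constant $\Delta$-periodic orbit has Lipschitz constant at least
$2\pi/\Delta$, by Wirtinger's inequality (J. Yorke \cite{Yo}). So for small
$\vp$ we have $sH_0'(z)+\vp tF'(z)=0$. As $\vp t\ne0$, the point $z$ is
critical for $K=F|_S$.
\qe

\noindent{\bf Proof of Theorem \ref{t2}.}\hspace{2mm}
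For $3\le k\le n$ put $a_k=1+(u+k)\,n!$, where $u$ is the largest integer for
which $a_n<\kappa$. These numbers are odd. A prime dividing two of them
divides $(k-k')\,n!$, hence divides $n!$, which is impossible. So they are
pairwise coprime. Also $a_3\ge\kappa-(n-2)\,n!>\kappa-n\cdot n!\ge2$.

Choose $r$ with $\max\{a_n/\kappa,\,1/(1+\eta)\}<\pi r^2<1$, and put
$R^2=\kappa r^2$. The eigenvalues $2\pi/a_k$ of $H_0''$ lie strictly between
$2/R^2$ and $2/r^2$. So $\Sigma_\vp$ is $(r,R)$-pinched for small $\vp$.

Apply Lemma \ref{l41} with $j=l-3$, and Lemma \ref{l42} with
$T=\pi r^2(\kappa-n\cdot n!)^{l-2}$. The $l-1$ critical orbits in $S_0$ give
$l-1$ closed characteristics of period $1+O(\vp)$. For small $\vp$ this is
less than $(1+\eta)\pi r^2<T$. Every other critical orbit lies in a torus
${\cal T}_\Lambda$ with $|\Lambda|\ge l-2$, and so has minimal period at least
$a_3a_4\cdots a_l>T$. For small $\vp$, the corresponding closed characteristic
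also has period greater than $T$. By Lemma \ref{l42}, there are no further
closed characteristics of period at most $T$.
\qe

\noindent{\bf Proof of Corollary \ref{c1}.}\hspace{2mm}
For (i), take $l=4$ in Theorem \ref{t2}, and choose $\kappa$ so large that
$(\kappa-n\cdot n!)^2\ge C\kappa$. For (ii), take $l=n$ in both theorems, and
note that $Q\le4\kappa+1$ when $\kappa\ge4n$.
\qe

\begin{Rem}
{\rm The phenomenon already occurs for moderate pinching. Take $n=4$,
$(a_3,a_4)=(3,5)$ and $j=1$ in Lemma \ref{l41}. Then $\Sigma_\vp\subset\R^8$
can be pinched with $\pi r^2$ close to $1$ and $\pi R^2$ close to $5$, and it
has exactly three closed characteristics of period at most $14$.}
\end{Rem}

\end{document}
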